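\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\rP}{\mathrm P}
\newcommand{\rM}{\mathrm M}
\newcommand{\rQ}{\mathrm Q}
\newcommand{\rR}{\mathrm R}
\newcommand{\rU}{\mathrm U}
\newcommand{\lc}{\lambda_c}
\newcommand{\eps}{\varepsilon}

\title{A Law of Large Numbers for Super-critical Branching Markov Processes without Spectral Assumptions}
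\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study branching Markov processes whose particles follow either a uniformly elliptic diffusion, absorbed at the boundary of a possibly unbounded domain, or an irreducible Markov chain with bounded rates. The offspring law has two moments, and the only spectral assumption is that the generalized principal eigenvalue $\lc$ is positive. We prove that there is always a deterministic normalization under which the population is relatively compact in probability, with all limits finite and non-zero on the event of local survival. Almost surely on this event, the local population grows by a factor $e^{\lc s}$ over late time intervals of length $s$ and, for diffusions and locally finite chains, its shape approaches the set of ground states. For diffusions on the half-line the normalized population converges in probability. This extends Kesten's law of large numbers for branching Brownian motion with absorption to non-constant drifts. The normalization may be negligible with respect to the mean, even for a constant branching rate and a drift with values in $[-2,-1]$.
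\end{abstract}

\section{Introduction and Results}

Let $X$ be a Markov process on a space $D$, with generator $\cL$ and absorption time $H\le\infty$, of one of the following two kinds.
\begin{itemize}
\item[(D)] $D\subseteq\R^d$ is a connected open set whose boundary is empty or uniformly $C^{2,\alpha}$, and $X$ is absorbed at $\partial D$. The operator $\cL=\frac12\sum\sigma_{ij}\partial_{ij}+\sum b_i\partial_i$ is uniformly elliptic. Its coefficients are smooth on $\R^d$ and bounded together with their derivatives.
\item[(C)] $D$ is countable and $X$ is an irreducible chain whose total jump rate, absorption included, is bounded.
\end{itemize}
Fix a bounded function $r\ge0$ on $D$, which in case (D) is as regular as the coefficients. Fix also a law $\mu$ on $\N_0$ with mean $\mu_1>1$ and second moment $\mu_2<\infty$. The branching dynamics is the following.
\begin{enumerate}[label=\roman*.]
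\item One particle starts from $x\in D$ and moves as $X$. It is removed when absorbed.
\item While at $y$, it branches at rate $r(y)$ and is replaced by a $\mu$-distributed number of particles at $y$.
\item The new particles follow the same rules, independently of one another.
\end{enumerate}
We use the following notation.
\begin{itemize}
\item $N_t$ is the set of particles present at time $t$, and $u_t$ is the position of $u\in N_t$. We regard $N_t$ as a point measure, so that $N_t(g)=\sum_{u\in N_t}g(u_t)$. Its total mass is $|N_t|$.
\item $P_x$ and $\E_x$ refer to a start from $x$, and $(\cG_t)$ is the filtration of the dynamics. If $G$ is a functional of the dynamics and $u\in N_t$, then $G^{(u)}$ is its value on the descendants of $u$, with time counted from $t$.
\item $\rP_tg(x)=\E_x(g(X_t);t<H)$ and $\rM_tg(x)=\E_x(N_t(g))$. The generator of $(\rM_t)$ is $\cA=\cL+a$, where $a=r(\mu_1-1)$.
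\item $C_c^+$ is the set of non-zero, non-negative continuous functions with compact support in $D$.
\item $\cS$ is the event of \emph{local survival}: some compact subset of $D$ is occupied at arbitrarily large times.
\end{itemize}

The \emph{generalized principal eigenvalue}
\begin{equation}\label{eq:lc}
\lc=\lim_{t\to\infty}\frac1t\log\rM_tf(x)
\end{equation}
exists and does not depend on $x\in D$ or $f\in C_c^+$ (Lemma~\ref{lem:h}). In the super-critical regime $\lc>0$ one would like to know how large the population is, and how it is distributed in space. The model answer was announced by Kesten~\cite{K78} and proved by Louidor and Saglietti~\cite{LS}.

\begin{theorem*}[Kesten; Louidor and Saglietti]
Let $D=(0,\infty)$ and $\cL=\frac12\partial^2-\beta\partial$, with $\beta>0$ and $r$ constant and $\lc=r(\mu_1-1)-\beta^2/2>0$. Put $\nu(dy)=\beta^2ye^{-\beta y}dy$. There is a random variable $W$, positive on the event of survival, such that almost surely $N_t(B)/\E_x(|N_t|)\to W\nu(B)$ for all Borel sets $B$ with $\nu(\partial B)=0$.
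\end{theorem*}

The proof of this theorem uses the explicit transition density of $X$. The general theorems in the literature assume instead either a recurrence property of $\cA-\lc$, which fails in Kesten's model, or precise asymptotics and moment bounds. Our purpose is to find what remains true when nothing is assumed beyond $\lc>0$.

\subsection{Main results}

We call the motion \emph{local} in case (D), and also in case (C) when each state can be entered directly from only finitely many states. For a local motion, a \emph{ground state} is a non-zero Radon measure $\nu$ on $D$ such that $\nu(\cA f)=\lc\nu(f)$ for all compactly supported $f$, smooth in case (D). In case (D) such a measure has a smooth positive density, and we also require this density to vanish at $\partial D$.

The first result is a strong law in which the population serves as its own normalization.

\begin{theorem}\label{thm:ratio}
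Assume that $\lc>0$ and let $x\in D$. Then $P_x(\cS)>0$ and, almost surely on $\cS$, the following hold for all $f\in C_c^+$.
\begin{enumerate}[label=(\alph*)]
\item As $t\to\infty$, $N_{t+s}(f)/N_t(f)\to e^{\lc s}$, locally uniformly in $s$.
\item The measures $N_t/N_t(f)$ are vaguely relatively compact as $t\to\infty$. If the motion is local, then all their limit points are ground states.
\end{enumerate}
In particular, if the ground state $\nu$ is unique up to multiples, then $N_t/N_t(f)\to\nu/\nu(f)$ vaguely, almost surely on $\cS$.
\end{theorem}

To describe the size of the population, fix $o\in D$ and $f_0\in C_c^+$ and set $Z_t=N_t(f_0)$. For large $t$, define $c_t>0$ by
\begin{equation}\label{eq:ct}
\E_o\big(1-e^{-Z_t/c_t}\big)=\tfrac12P_o(\cS).
\end{equation}
This is possible because $P_o(Z_t>0)\to P_o(\cS)$ by Theorem~\ref{thm:ratio}. Our principal result says that this normalization always works.

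\begin{theorem}\label{thm:main}
Assume that $\lc>0$. Then $c_{t+s}/c_t\to e^{\lc s}$ for every $s$. Every sequence of times tending to infinity has a subsequence $(t_k)$ such that, under every $P_x$,
\begin{equation}\label{eq:main}
N_{t_k}/c_{t_k}\longrightarrow\Lambda\qquad\text{vaguely, in probability.}
\end{equation}
The random Radon measure $\Lambda$ is a functional of the dynamics, and for each $s\ge0$ it satisfies $\Lambda=e^{-\lc s}\sum_{u\in N_s}\Lambda^{(u)}$ almost surely. It vanishes almost surely outside $\cS$. Almost surely on $\cS$ it has full support and, if the motion is local, it is a ground state.
\end{theorem}

The convergence in \eqref{eq:main} is in probability and not only in law. It follows that, with $Y_t=N_t(f)/c_t$,
\[
\lim_{s\to\infty}\ \limsup_{t\to\infty}\ \E_x\big|e^{-Y_t}-\E_x(e^{-Y_t}\mid\cG_s)\big|=0 .
\]
Thus the size of the population at a late time is decided during an initial period of bounded length. Since the profile of the mean can itself oscillate forever~\cite{K95}, one should not expect to avoid subsequences in this generality. We give two situations in which they can be avoided.

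\begin{corollary}\label{cor:UI}
Assume that $\lc>0$, that $\rM_tf_0/\rM_tf_0(o)$ converges pointwise to a function $h_0$, and that $Z_t/\E_o(Z_t)$ is uniformly integrable under $P_o$. Then $Z_t/\E_o(Z_t)$ converges in $L^1(P_o)$ to $\lim_ne^{-\lc n}N_n(h_0)$.
\end{corollary}

On the half-line, no further assumption is needed.

\begin{theorem}\label{thm:half}
Consider case (D) with $D=(0,\infty)$ and $\lc>0$. Then there is a unique ground state $\nu$ with $\nu(f_0)=1$, and the following hold under every $P_x$.
\begin{enumerate}[label=(\alph*)]
\item There is a finite random variable $W$, almost surely positive on $\cS$ and zero outside $\cS$, such that $N_t/c_t\to W\nu$ vaguely, in probability, as $t\to\infty$.
\item Suppose also that $\cL=\frac12\partial^2+b\,\partial$, that $r$ is constant, that $H<\infty$ almost surely, and that $\lambda:=a-\lc>0$. Then $\nu$ is finite, $\cS$ coincides almost surely with the event of survival, and on this event $N_t/|N_t|\Rightarrow\nu/\nu(D)$ almost surely.
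\end{enumerate}
\end{theorem}

In part (b), $\lambda$ is the decay rate of $(\rP_t)$ and $\nu/\nu(D)$ is the minimal quasi-stationary distribution of $X$ (see~\cite{CMS}). Our last result shows that $c_t$ cannot be replaced by the mean.

\begin{proposition}\label{prop:example}
There is a drift $b$ with values in $[-2,-1]$ such that the dynamics on $(0,\infty)$ with $\cL=\frac12\partial^2+b\,\partial$, $r=1$ and $\mu=\delta_2$ satisfies all the assumptions of Theorem~\ref{thm:half}, with $\lc=\frac12$, and yet $|N_t|/\E_o(|N_t|)\to0$ in $P_o$-probability.
\end{proposition}

We do not know whether the convergence in Theorem~\ref{thm:half}(a) is always almost sure. For constant drift it is, by~\cite{LS}.

\subsection{Motivation and related work}

When $\lc>0$, the local population of a branching diffusion exceeds every exponential rate below $\lc$ with positive probability; see Engl\"ander and Kyprianou~\cite{EK}. Sharper results are mostly confined to the \emph{product-critical} case, in which the left and right principal eigenfunctions have an integrable product and $e^{-\lc t}$ is the natural normalization. This is the setting of Moy~\cite{Moy} for countably many types, and of Asmussen and Hering~\cite{AH}, Chen and Shiozawa~\cite{CS}, and Engl\"ander, Harris and Kyprianou~\cite{EHK} for continuous spaces. Recent work in this direction includes~\cite{BBC,DEH}.

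Outside this case the mean carries a sub-exponential correction. The authors of~\cite{EHK} suggest that the population should still grow like its mean, and they point out that this seems significantly harder to prove. It is known for particular motions, such as Brownian motion in $\R^d$~\cite{Wat} and Kesten's model~\cite{LS}. The closest general result is that of Jonckheere and Saglietti~\cite{JS}. Assuming precise asymptotics for the semigroup, they show that the law of large numbers holds in $L^2$ exactly when the additive martingale is bounded in $L^2$. Proposition~\ref{prop:example} shows that normalizing by the mean fails in general, and Theorems~\ref{thm:main} and~\ref{thm:half} provide the substitute. As far as we know, these theorems and Theorem~\ref{thm:ratio} are the first laws of large numbers in which only the sign of $\lc$ is assumed.

Normalizations smaller than the mean go back to Seneta~\cite{Sen} and Heyde~\cite{Hey}. They were extended to finitely many types by Hoppe~\cite{Hop}, to diffusions in bounded domains by Hering~\cite{Her}, to general age-dependent processes by Cohn~\cite{Cohn}, and to branching random walk martingales by Biggins and Kyprianou~\cite{BK}. In those works the loss is caused by the failure of an $L\log L$ condition. Here it is caused by the geometry, and it occurs even for binary branching.

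Whether survival implies local survival is a separate question, which we address only in Theorem~\ref{thm:half}(b). For branching Brownian motion in general domains, see Rossi and Tough~\cite{RT}.

\subsection{A word about the proof}

In place of spectral information we use the inequality $\rP_{1+s}\ge\kappa_s\rP_1$. It says that a path can be delayed at bounded cost, wherever it is. We use it twice.

For Theorem~\ref{thm:ratio} we condition on the past, as in~\cite{AH,LS}, but at time $(1-\varrho)t$ for a small fixed $\varrho$. The remaining fluctuations are then exponentially small, and no truncation is needed. To the conditional mean we apply the binomial argument of Kingman and Orey~\cite{KO}. Its error is exponentially small too, so it does not matter that the sub-exponential factor in $N_t(f)$ is unknown.

For Theorem~\ref{thm:main} we pass to the limit in Laplace transforms and form multiplicative martingales, following the scheme of~\cite{BK}. This produces a random concave function $\Psi$, the limiting Laplace exponent given the whole history. The difficulty is to show that $\Psi$ is linear, that is, that no randomness is created at late times. The key is Proposition~\ref{prop:cone}: \emph{every} finite non-negative functional which is additive over the tree grows at rate at least $\lc$ under time shifts. Concavity gives the opposite inequality for $\Psi$, and linearity follows. Proposition~\ref{prop:cone} is a pathwise counterpart of the argument by which Kor\'anyi and Taylor~\cite{KT} and Pinchover~\cite{Pin} represent positive solutions of parabolic equations.

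On the half-line we identify the limit by counting the intersections of solutions of the F-KPP equation, a method which originates in~\cite{KPP}; see~\cite{Nad} for heterogeneous media.

Section~\ref{sec:ratio} contains the proof of Theorem~\ref{thm:ratio}, and Section~\ref{sec:main} those of Theorem~\ref{thm:main} and Corollary~\ref{cor:UI}. The half-line is treated in Section~\ref{sec:half}. We assume throughout that $\lc>0$, and $C$ denotes a finite constant which may change from line to line.

\section{Proof of Theorem~\ref{thm:ratio}}\label{sec:ratio}

\subsection{The many-to-few lemmas and Harnack inequalities}

Put $A=\sup a$. For measurable $g\ge0$, the many-to-one and many-to-two lemmas~\cite{HR} give
\begin{align}
\rM_tg(x)&=\E_x\Big(e^{\int_0^ta(X_s)ds}g(X_t);\,t<H\Big),\nonumber\\
\E_x\big(N_t(g)^2\big)&=\rM_t(g^2)(x)+(\mu_2-\mu_1)\int_0^t\rM_s\big(r\,(\rM_{t-s}g)^2\big)(x)\,ds.\label{eq:m2}
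\end{align}
In particular $\rP_t\le\rM_t\le e^{At}\rP_t$, and $A\ge\lc$. We need three standard properties of the motion.
\begin{itemize}
\item[(H1)] For $t>0$ the functions $\rP_tg$, $|g|\le1$, are equicontinuous at each point. For $f\in C_c^+$, $\rP_tf(x)$ is positive and continuous on $(0,\infty)\times D$.
\item[(H2)] For compact $K$ we have $\rP_1(x,\cdot)\le C_K\rP_2(y,\cdot)$ for all $x,y\in K$.
\item[(H3)] For each $s>0$ there is $\kappa_s>0$ with $\rP_{1+s}(x,\cdot)\ge\kappa_s\rP_1(x,\cdot)$ for all $x\in D$.
\end{itemize}
In case (C) these follow from irreducibility and from $\inf_x\rP_s(x,\{x\})>0$.

In case (D), (H1) and (H2) are interior regularity and the parabolic Harnack inequality. Let $\delta(x)=1\wedge\operatorname{dist}(x,\partial D)$, and let $w\ge0$ solve the backward or the forward equation of $X$ with zero boundary values. For $0<t_1<t_2<t_3$,
\[
w(t_1,x)\le C\delta(x)\,w(t_2,x^*)\le C'w(t_3,x).
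\]
Here $x^*=x$ away from the boundary, and otherwise $x^*$ is the point at a fixed depth on the inner normal through $x$. The constants do not depend on $w$ or $x$. The first inequality is the Carleson estimate combined with the boundary gradient bound, and the second is Harnack's inequality combined with Hopf's barrier; see~\cite{Sal,Lie,Pin}. This gives (H3). It also gives the following bounds on the transition density $p_t$.
\begin{itemize}
\item[(H4)] In case (D), for bounded $B\subset D$ and $f\in C_c^+$,
\[
p_1(x,\cdot)\le C\delta(x)\,p_2(o,\cdot)\quad\text{and}\quad p_1(\cdot,x)\le C\delta(x)\,\rP_2f\qquad\text{for all }x\in B.
\]
\end{itemize}

\begin{lemma}\label{lem:h}
The limit \eqref{eq:lc} exists and does not depend on $x$ or $f$. For every compact $K$ with non-empty interior, $q_t:=\inf_K\rM_t\one_K$ satisfies $t^{-1}\log q_t\to\lc$. Moreover, there is a measurable $h$, locally bounded away from $0$ and $\infty$, such that $\rM_th\le e^{\lc t}h$ for all $t$.
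\end{lemma}

\begin{proof}
Since $q_{t+s}\ge q_tq_s$, the limit of $t^{-1}\log q_t$ exists. By (H1) we have $f\le C\rM_1\one_K$ and $\one_K\le C\rM_1f$. With (H2) this gives $\rM_tf(x)\le Cq_{t+2}$ and $q_t\le C\rM_{t+2}f(x)$, which proves the first two claims.

For $\eps\in(0,1]$ let $h_\eps=\int_0^\infty e^{-(\lc+\eps)t}\rM_tf\,dt$, so that $\rM_th_\eps\le e^{(\lc+\eps)t}h_\eps$. For $x,y$ in a compact set, (H2) and $h_\eps\ge h_1$ give
\[
h_\eps(x)\le C+C\rM_1h_\eps(x)\le C+C\rM_2h_\eps(y)\le Ch_\eps(y),
\]
uniformly in $\eps$. By Fatou's lemma, $h=\liminf_nh_{1/n}/h_{1/n}(o)$ is as required.
\end{proof}

It follows that $e^{-\lc t}N_t(h)$ is a non-negative supermartingale.

Let $\cB$ be the class of bounded measurable $g$ with $|g|\le Ch$ for some $C$. Let $\cC$ be the class of continuous $f\in\cB$ for which Dynkin's formula $\rM_tf=f+\int_0^t\rM_s\cA f\,ds$ holds with $\cA f\in\cB$. In case (D), $\cC$ contains $C_c^\infty(D)$. In case (C) it contains the finitely supported functions, because for these $|\cA f|\le C\rP_1|f|$. For $f\in\cC$,
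\[
I_t(f):=N_t(f)-\int_0^tN_s(\cA f)\,ds
\]
is a right-continuous martingale.

\subsection{Concentration and exponential growth}

Set $\Delta_{s,t}(g)=N_t(g)-N_s(\rM_{t-s}g)$ and $\varrho=\lc/(2A)$.

\begin{lemma}\label{lem:conc}
\begin{enumerate}[label=(\roman*)]
\item For bounded measurable $g$ and $s\le t$,
\[
\E_x(\Delta_{s,t}(g)^2)\le C\|g\|_\infty e^{A(t-s)}\rM_t|g|(x).
\]
\item Let $f\in\cC$, and let $(s_n)$ be deterministic with $(1-\varrho)n\le s_n\le n$ for large $n$. Then almost surely
\[
\sup_{t\in[n,n+2]}\big(|\Delta_{s_n,t}(f)|+|I_t(f)-I_n(f)|\big)=O\big(e^{7\lc n/8}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Bounding one factor $\rM_{t-s}g$ in \eqref{eq:m2} by $e^{A(t-s)}\|g\|_\infty$ gives $\E_y(N_T(g)^2)\le C\|g\|_\infty e^{AT}\rM_T|g|(y)$. Given $\cG_s$, $\Delta_{s,t}(g)$ is a sum of independent centered terms, one for each particle of $N_s$. Summing their variances and taking expectations gives (i).

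For (ii), Dynkin's formula shows that
\[
\Delta_{s_n,t}(f)=\Delta_{s_n,n}(f)+\int_n^t\Delta_{s_n,\tau}(\cA f)\,d\tau+I_t(f)-I_n(f).
\]
For $t\in[n,n+2]$, each $\Delta$ here has $L^2$-norm at most $Ce^{3\lc n/4}$, by (i) and because $f,\cA f\in\cB$. Taking $t=n+2$, we get the same bound for $I_{n+2}(f)-I_n(f)$. By Doob's inequality it holds for the supremum in the statement. We conclude by Chebyshev's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{lem:growth}
We have $P_x(\cS)>0$. If $f\in\cC$ is non-negative and non-zero, then $\liminf_tt^{-1}\log N_t(f)\ge\lc$ almost surely on $\cS$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,\lc/8)$ and let $E=\{\liminf_tt^{-1}\log N_t(f)\ge\lc-\eps\}$. With $K$ and $q_t$ as in Lemma~\ref{lem:h}, choose an integer $T$ with $q_T/2\ge e^{(\lc-\eps)T}$.

Given $\cG_n$, on the event $\{N_n(K)=z\}$ the variable $N_{n+T}(K)$ dominates a sum of $z$ independent variables with means at least $q_T$ and bounded variances. It is therefore smaller than $zq_T/2$ with probability at most $C/z$. Hence there is $z_0$ such that, given $N_1(K)\ge z_0$, with probability at least $\frac12$ we have
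\[
N_{1+jT}(K)\ge e^{(\lc-\eps)jT}\quad\text{for all }j.
\]
On this event $E$ holds almost surely. To see this, apply Lemma~\ref{lem:conc}(ii) with $s_n$ the last point of $1+T\N_0$ not exceeding $n-1$, and use that $\rM_\tau f\ge C^{-1}\one_K$ for $\tau\in[1,T+3]$.

Since $\lc>0$, the rate $r$ is bounded below on some open set. A particle can travel to this set, branch there $z_0$ times and send its offspring to $K$. Thus $P_y(N_1(K)\ge z_0)$, and with it $P_y(E)$, is bounded below for $y$ in compact sets. For compactly supported $f$ this gives $P_x(\cS)>0$.

Finally, $E$ occurs as soon as it occurs for the descendants of one particle. Let $\sigma_n$ be the first time after $n$ at which a given compact set is occupied. Then $P_x(E\mid\cG_{\sigma_n})\ge C^{-1}$ on $\{\sigma_n<\infty\}$. By L\'evy's zero--one law, $E$ holds almost surely on $\bigcap_n\{\sigma_n<\infty\}$. Exhausting $D$ by compact sets and letting $\eps\to0$ ends the proof.
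\end{proof}

\subsection{A ratio inequality}

Let $\rQ_t=e^{-\lc t}\rM_t$, so that $\rQ_th\le h$. The next lemma is a quantitative form of the argument in~\cite{KO}.

\begin{lemma}\label{lem:KO}
For $s\in(0,1]$ and $\eta>0$ there are $C,\gamma>0$ such that, for all bounded measurable $g$ with $0\le g\le h$ and all $T\ge2$,
\[
|\rQ_Tg-\rQ_{T-s}g|\le\eta\,\rQ_Tg+Ce^{-\gamma T}h\qquad\text{on }D.
\]
\end{lemma}

\begin{proof}
By (H3) there is $\kappa\in(0,1)$ for which $\rR:=\rQ_{1+s}-\kappa\rQ_1$ is a non-negative kernel. It commutes with $\rQ_1$, and $\rR h\le(1-\kappa)\rQ_1h\le(1-\kappa)h$.

Write $T=n(1+s)+\tau$ with $0\le\tau<1+s$, and set
\[
g_k=\binom nk(\kappa\rQ_1)^k\rR^{n-k}\rQ_\tau g,\qquad\text{so that}\qquad0\le g_k\le\binom nk\kappa^k(1-\kappa)^{n-k}h .
\]
Since $\rQ_T=(\kappa\rQ_1+\rR)^n\rQ_\tau$ and $\rQ_{T-s}=\rQ_1(\kappa\rQ_1+\rR)^{n-1}\rQ_\tau$, the binomial formula gives
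\[
\rQ_Tg=\sum_kg_k,\qquad\rQ_{T-s}g=\sum_k\frac k{\kappa n}\,g_k .
\]
The indices with $|k-\kappa n|\le\eta\kappa n$ contribute at most $\eta\rQ_Tg$ to the difference. By Hoeffding's inequality, the others contribute at most $2\kappa^{-1}e^{-2\eta^2\kappa^2n}h$.
\end{proof}

\begin{proposition}\label{prop:ratio}
Let $f\in\cC$ be non-negative and non-zero. Almost surely on $\cS$, $N_{t+s}(f)/N_t(f)\to e^{\lc s}$ locally uniformly in $s$.
\end{proposition}

\begin{proof}
We may assume that $f\le h$. Put $R_t=e^{-\lc t}N_t(f)$ and $s_n=(1-\varrho)n$. For $s\in(0,1]$ and $t\in[n,n+1]$, apply Lemma~\ref{lem:KO} with $T=t+s-s_n\ge\varrho n$ and integrate against $e^{-\lc s_n}N_{s_n}$. The supermartingale $e^{-\lc s_n}N_{s_n}(h)$ is almost surely bounded. So by Lemma~\ref{lem:conc}(ii),
\[
|R_{t+s}-R_t|\le\eta R_{t+s}+O(e^{-\gamma\varrho n})+O(e^{-\lc n/8}),
\]
outside a null set which does not depend on $s$ or $\eta$. On $\cS$ we have $R_t\ge e^{-o(t)}$ by Lemma~\ref{lem:growth}. Hence $R_{t+s}/R_t\to1$ for every $s$. As $R$ is measurable, the convergence is locally uniform by Karamata's uniform convergence theorem~\cite[Theorem 1.2.1]{BGT}.
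\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:ratio}}

Choose a countable set $\cC_0\subset\cC\cap C_c^+$ such that each element of $C_c^+$ is a uniform limit of elements of $\cC_0$, with supports in any prescribed neighborhood of its own support. In case (D) take $\cC_0\subset C_c^\infty(D)$, with span dense in $C_c^\infty(D)$ in the $C^2$ sense. In case (C) include the indicators of points. We work on the part of $\cS$ where the previous results hold for all $f\in\cC_0$.

By Lemma~\ref{lem:conc}(ii) with $s_n=n$, Lemma~\ref{lem:growth} and Proposition~\ref{prop:ratio},
\begin{equation}\label{eq:step}
N_n(\rM_jf)\sim N_{n+j}(f)\sim e^{\lc j}N_n(f)\qquad(f\in\cC_0,\ j=1,2).
\end{equation}
For $f,f'\in\cC_0$ we have $f'\le C\rM_1f$, so $N_n(f')=O(N_n(f))$. By Proposition~\ref{prop:ratio} the same holds along real times. This gives the relative compactness in (b). By approximation, it also extends Proposition~\ref{prop:ratio} to all $f\in C_c^+$, which is (a).

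Now let the motion be local, fix $f_1\in\cC_0$, and let $\nu$ be a limit point of $N_t/N_t(f_1)$. By (a), it is also a limit along integers $n_k$. For $f\in\cC_0$, Lemma~\ref{lem:conc}(ii) gives
\[
N_{n+1}(f)-N_n(f)-\int_0^1N_{n+s}(\cA f)\,ds=o(N_n(f_1)).
\]
The function $\cA f$ is continuous with compact support. Dividing by $N_n(f_1)$ and using (a) along $n_k$, we get
\[
(e^{\lc}-1)\nu(f)=\nu(\cA f)\int_0^1e^{\lc s}ds ,
\]
that is, $\nu(\cA f)=\lc\nu(f)$.

It remains to check the boundary condition in case (D). If $f\in\cC_0$ is supported in a bounded set $B$, then (H4) gives $\rM_1f\le C_B\big(\int f\delta\,dx\big)\rM_2f_1$. By \eqref{eq:step}, $\nu(f)\le C_B\int f\delta\,dx$. So the density of $\nu$ is at most $C_B\delta$ on the interior of $B$, and $\nu$ is a ground state. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For measurable $\psi:D\to[0,1]$ define
\[
\rU_t\psi(x)=1-\E_x\prod_{u\in N_t}\big(1-\psi(u_t)\big).
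\]
Restricting to the event that no branching occurs, and using a union bound, we get
\begin{equation}\label{eq:U}
e^{-t\|r\|_\infty}\rP_t\psi\le\rU_t\psi\le\rM_t\psi .
\end{equation}
By (H1), $\rP_1\psi$ is continuous. Therefore
\begin{equation}\label{eq:minor}
\text{if $\psi\ge C^{-1}\rP_1\psi$ and $\rP_1\psi\not\equiv0$, then $\psi\ge f$ for some }f\in C_c^+ .
\end{equation}

\subsection{Additive families}

\begin{definition}
An \emph{additive family} is a sequence $G=(G_j)_{j\in\Z}$ of measurable functionals of the dynamics such that, almost surely under every $P_x$,
\[
0\le G_j<\infty\qquad\text{and}\qquad G_j=\sum_{u\in N_n}G^{(u)}_{j-n}\qquad(j\in\Z,\ n\in\N).
\]
\end{definition}

No integrability is assumed. The main step of the paper is the following inequality.

\begin{proposition}\label{prop:cone}
Every additive family satisfies $G_{j+1}\ge e^{\lc}G_j$ for all $j$, almost surely under every $P_x$.
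\end{proposition}

We first prove it with a worse constant.

\begin{lemma}\label{lem:crude}
There is $\kappa\in(0,1)$ such that every additive family satisfies $G_{j+1}\ge\kappa G_j$ for all $j$, almost surely under every $P_x$.
\end{lemma}

\begin{proof}
Let $\phi_j(x)=\E_x(1-e^{-G_j})$. By the branching property,
\begin{equation}\label{eq:prod}
\E_x(e^{-G_j}\mid\cG_n)=\prod_{u\in N_n}\big(1-\phi_{j-n}(u_n)\big),
\end{equation}
so that $\phi_{j+n}=\rU_n\phi_j$. By \eqref{eq:U} and (H3),
\[
\phi_{j+1}\ge e^{-2\|r\|_\infty}\rP_2\phi_{j-1}\ge\kappa\,\rM_1\phi_{j-1}\ge\kappa\,\phi_j ,
\]
for some $\kappa\in(0,1)$ which does not depend on $G$. Hence
\begin{align*}
-\log\E_x(e^{-G_{j+1}}\mid\cG_n)&\ge\sum_{u\in N_n}\phi_{j+1-n}(u_n)\ge\kappa\sum_{u\in N_n}\phi_{j-n}(u_n)\\
&\ge\kappa\big(1-\E_x(e^{-G_j}\mid\cG_n)\big).
\end{align*}
Letting $n\to\infty$ gives $G_{j+1}\ge\kappa(1-e^{-G_j})$. Apply this to the additive family $\eps G$, divide by $\eps$, and let $\eps\to0$.
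\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
By Lemma~\ref{lem:crude}, $(G_j-\kappa G_{j-1})_j$ is again an additive family. Iterating, we find that the sequence $m\mapsto\kappa^mG_{-m}$, $m\ge0$, is almost surely completely monotone. By Hausdorff's moment theorem there is a unique finite random measure $\zeta$ on $[0,1/\kappa]$ with
\[
G_{-m}=\int z^m\,\zeta(dz)\qquad(m\ge0).
\]
Comparing moments, the additivity of $G$ becomes
\begin{equation}\label{eq:zeta}
\zeta(dz)=z^n\sum_{u\in N_n}\zeta^{(u)}(dz).
\end{equation}

Fix $z_0\in(e^{-\lc},1)$, and put $V=\zeta([z_0,1/\kappa])$ and $\psi(x)=\E_x(1-e^{-V})$. We claim that $\psi\equiv0$. By \eqref{eq:zeta} we have $V\ge z_0^n\sum_{u\in N_n}V^{(u)}$. Since $1-e^{-\theta v}\ge\theta(1-e^{-v})$ for $\theta\le1$,
\begin{equation}\label{eq:V}
\E_x(e^{-V}\mid\cG_n)\le\prod_{u\in N_n}\big(1-z_0^n\psi(u_n)\big)\le\exp\big(-z_0^nN_n(\psi)\big).
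\end{equation}
The first inequality with $n=1$, together with \eqref{eq:U}, gives $\psi\ge C^{-1}\rP_1\psi$.

Suppose that $\psi(x)>0$ for some $x$. By \eqref{eq:zeta}, $V>0$ forces $V^{(u)}>0$ for some $u\in N_1$, so $\rP_1\psi(x)>0$. By \eqref{eq:minor} and Lemma~\ref{lem:growth}, $z_0^nN_n(\psi)\to\infty$ on $\cS$. Then \eqref{eq:V} gives $V=\infty$ on $\cS$. This contradicts the finiteness of $\zeta$ and proves the claim.

Thus $\zeta$ is carried by $[0,e^{-\lc}]$, and so $G_{-1}\le e^{-\lc}G_0$. Every shift of $G$ is an additive family, so the proposition follows.
\end{proof}

\subsection{Tightness}

Let $f\in C_c^+$ and $t_k\to\infty$, and set
\[
Y_k=N_{t_k}(f)/c_{t_k},\qquad\phi^k(\theta,x)=\E_x(1-e^{-\theta Y_k}).
\]
These functions are $1$-Lipschitz in $\log\theta$. They are also equicontinuous in $x$. Indeed, for every $\eps>0$, considering the event that no branching occurs before time $\eps$ shows that $\phi^k(\theta,\cdot)$ is within $C\eps$ of a function $\rP_\eps g$ with $|g|\le1$, and (H1) applies. After passing to a subsequence, we may therefore assume that $\phi^k\to\phi$ pointwise on $(0,\infty)\times D$.

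By Theorem~\ref{thm:ratio}, $N_{t_k-n}(f)\sim e^{-\lc n}N_{t_k}(f)$ on $\cS$. Outside $\cS$, both sides vanish eventually. The branching property at time $n$ then gives
\begin{equation}\label{eq:Pi}
\lim_{k\to\infty}\E_x(e^{-\theta Y_k}\mid\cG_n)=\prod_{u\in N_n}\big(1-\phi(\theta e^{-\lc n},u_n)\big)=:\Pi_n(\theta).
\end{equation}
By bounded convergence, $(\Pi_n(\theta))_n$ is a martingale with mean $1-\phi(\theta,x)$. Letting $\theta\to0$ and $\theta\to\infty$, we see that $\phi(0+,\cdot)$ and $\phi(\infty,\cdot)$ are fixed points of $\rU_1$.

\begin{lemma}\label{lem:tight}
If $f=f_0$, then $\phi(0+,x)=0$ and $\phi(\infty,x)\ge P_x(\cS)$ for all $x$.
\end{lemma}

\begin{proof}
Let $\psi\not\equiv0$ be a fixed point of $\rU_1$. By \eqref{eq:U} and \eqref{eq:minor}, $\psi$ dominates an element of $C_c^+$. So $N_n(\psi)\to\infty$ on $\cS$, and $\psi(x)=\lim_n\rU_n\psi(x)\ge P_x(\cS)$ for all $x$.

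By \eqref{eq:ct} we have $\phi(0+,o)\le\frac12P_o(\cS)\le\phi(\infty,o)$. Hence the first of our two fixed points vanishes identically, and the second does not.
\end{proof}

Since the sequence $(t_k)$ was arbitrary, $Z_t/c_t$ is tight under every $P_x$ as $t\to\infty$. By Theorem~\ref{thm:ratio}(b), so is $N_t(f)/c_t$ for every $f\in C_c^+$. Thus $\phi(0+,\cdot)\equiv0$ for every $f$.

\subsection{Convergence in probability}

By tightness, $1-\phi(\cdot,y)$ is the Laplace transform of a probability law on $[0,\infty)$. So $-\log\Pi_n(\theta)$ is a non-decreasing concave function of $\theta$ which vanishes at $0$. Define
\[
\Psi(\theta)=-\lim_{n\to\infty}\log\Pi_n(\theta).
\]
For each $\theta$ the limit exists in $[0,\infty]$, almost surely under every $P_x$. By concavity it exists for all $\theta$ simultaneously, $\Psi$ is non-decreasing, and $\Psi(\theta)/\theta$ is non-increasing.

In particular the event $\{\Psi(\theta)=\infty\}$ does not depend on $\theta$. Its probability is at most $\phi(\theta,x)$, which tends to $0$ with $\theta$. So $\Psi$ is almost surely finite. Splitting the product in \eqref{eq:Pi} according to the ancestors at time $n$ gives
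\[
\Psi(\theta)=\sum_{u\in N_n}\Psi^{(u)}(\theta e^{-\lc n}).
\]
Hence $G_j=\Psi(e^{\lc j})$ is an additive family. By Proposition~\ref{prop:cone}, $\Psi(\theta)/\theta$ is non-decreasing along the points $e^{\lc j}$, $j\in\Z$. As it is also non-increasing, it is constant. Therefore
\[
\Psi(\theta)=\theta W_f,\qquad\text{where }W_f:=\Psi(1).
\]

By \eqref{eq:Pi}, for every bounded $\cG_n$-measurable $\xi$,
\[
\E_x(\xi e^{-\theta Y_k})\longrightarrow\E_x(\xi\,\Pi_n(\theta))=\E_x(\xi e^{-\theta W_f}).
\]
By approximation this extends to all bounded $\cG_\infty$-measurable $\xi$. Taking $(\theta,\xi)=(2,1)$ and $(\theta,\xi)=(1,e^{-W_f})$, we obtain $\E_x(e^{-Y_k}-e^{-W_f})^2\to0$. So $Y_k\to W_f$ in probability under every $P_x$.

\subsection{Conclusion of the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:UI}}

By a diagonal argument, we may choose the subsequence so that this convergence holds for $f_0$ and for all $f\in\cC_0$. Under a given $P_x$, it then holds almost surely along a further subsequence. Hence the $W_f$ define a random Radon measure $\Lambda$, and \eqref{eq:main} holds.

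Clearly $\Lambda=0$ outside $\cS$. By Lemma~\ref{lem:tight}, $P_x(\Lambda(f_0)>0)\ge P_x(\cS)$, so $\Lambda(f_0)>0$ almost surely on $\cS$. On this event $\Lambda/\Lambda(f_0)$ is a limit point of $N_t/N_t(f_0)$. By Theorem~\ref{thm:ratio}(b) it has full support, and it is a ground state if the motion is local. The identity $\Lambda=e^{-\lc s}\sum_{u\in N_s}\Lambda^{(u)}$ follows from the branching property and Theorem~\ref{thm:ratio}(a).

Finally, $Z_{t_k+s}/c_{t_k}\to e^{\lc s}\Lambda(f_0)$ in probability, and the function $\theta\mapsto\E_o(1-e^{-\theta\Lambda(f_0)})$ is strictly increasing. So \eqref{eq:ct} forces $c_{t_k+s}/c_{t_k}\to e^{\lc s}$. Since the original sequence was arbitrary, $c_{t+s}/c_t\to e^{\lc s}$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:UI}]
Put $m_t=\E_o(Z_t)$. By \eqref{eq:ct}, $c_t/m_t$ is bounded. So by Theorem~\ref{thm:main} and uniform integrability, every sequence of times has a subsequence along which $Z_t/m_t$ converges in $L^1$ to some $W'$. Lemmas~\ref{lem:h} and~\ref{lem:KO} give $m_{t-n}/m_t\to e^{-\lc n}$. Hence, along the subsequence,
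\[
\E_o(W'\mid\cG_n)=\lim\frac{N_n(\rM_{t-n}f_0)}{m_t}=e^{-\lc n}N_n(h_0).
\]
Letting $n\to\infty$ identifies $W'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:half} and Proposition~\ref{prop:example}}\label{sec:half}

Let $D=(0,\infty)$. The density of a ground state solves a second order linear differential equation and vanishes at $0$, so it is unique up to a multiple. By Theorem~\ref{thm:ratio}, a ground state $\nu$ with $\nu(f_0)=1$ exists, and $N_t/Z_t\to\nu$ vaguely, almost surely on $\cS$. Every limit in Theorem~\ref{thm:main} is therefore of the form $W\nu$. Note also that $c_t=e^{\lc t+o(t)}$, by the tightness of $\log(Z_t/c_t)$ on $\cS$.

We shall need to know that no mass accumulates at the origin. For $\eps\le1$, (H4) gives $\rM_1\one_{(0,\eps)}\le C\eps\,\rM_2f_0$. Conditioning on $\cG_{t-1}$ and using Lemma~\ref{lem:conc}(i), we get
\begin{equation}\label{eq:strip}
N_t((0,\eps))\le C\eps Z_{t+1}+\mathcal E_t,\qquad\text{where}\quad\E_x(\mathcal E_t^2)\le Ce^{\lc t}.
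\end{equation}

\subsection{Uniqueness of the limit}

Let $W$ and $W'$ be the limits of $Z_t/c_t$ along two sequences $(t_k)$ and $(t'_k)$. To prove part (a) we must show that $W=W'$. Define
\[
v(\tau,x)=\E_x\big(1-\exp(-e^{\lc\tau}W)\big),\qquad\tau\in\R,
\]
and define $v'$ from $W'$ in the same way. Then $v(\tau+t,\cdot)=\rU_tv(\tau,\cdot)$, and likewise for $v'$. By \eqref{eq:ct}, $v(0,o)=v'(0,o)$.

\medskip\noindent\emph{Step 1: single crossings are preserved.}
For any $\psi$, the function $\rU_t\psi$ solves the F-KPP equation
\[
\partial_tw=\cL w+rF(w),\qquad F(w)=1-w-\sum_j\mu(j)(1-w)^j,
\]
with zero boundary value. Since $F$ is Lipschitz on $[0,1]$, the difference of two such solutions solves a linear equation with a bounded potential. By the Feynman--Kac formula,
\begin{equation}\label{eq:FK}
\rU_t\psi-\rU_t\psi'=\mathrm K(\psi-\psi'),
\end{equation}
where $\mathrm K$ is the transition kernel of $X$ weighted by the exponential of the integrated potential.

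Suppose that $g_1,g_2\ge0$ are bounded, with $g_1$ vanishing on $[R,\infty)$ and $g_2$ vanishing on $(0,R)$. The Karlin--McGregor inequality~\cite{KM} states that
\[
\mathrm Kg_1(x)\,\mathrm Kg_2(y)\ge\mathrm Kg_2(x)\,\mathrm Kg_1(y)\qquad\text{for }x<y.
\]
It is proved by exchanging two independent paths at their first meeting, which leaves the product of their weights unchanged. Consequently, if $\psi-\psi'=g_1-g_2$, then $w=\rU_t\psi-\rU_t\psi'$ has the property:
\begin{equation}\label{eq:cross}
\text{there are no $x<y$ with }w(x)<0<w(y).
\end{equation}

\medskip\noindent\emph{Step 2: choice of initial data.}
Fix $R>o$ and set
\[
g_k=\frac{v'(-t_k,\cdot)}{v'(-t_k,o)}\,\one_{(0,R)} .
\]
The function $v'$ is increasing in $\tau$, and $v'(\tau+1,\cdot)\le e^{\lc}v'(\tau,\cdot)$ by concavity. So by \eqref{eq:U} and (H4), for $x<R+1$,
\[
v'(\tau,x)\le\rM_1v'(\tau-1,\cdot)(x)\le C\,\rP_2v'(\tau-1,\cdot)(o)\le Cv'(\tau+1,o)\le Cv'(\tau,o).
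\]
Thus the $g_k$ are uniformly bounded. As $v'$ solves a linear equation with the bounded potential $rF(v')/v'$, interior regularity makes them equicontinuous on compact subsets of $(0,R)$. Along a subsequence they converge there to a function $g\ge0$ with $g(o)=1$. In particular $0<\nu(g)<\infty$.

Put $\psi_k=g_k/(\nu(g)c_{t_k})$, which tends to $0$ uniformly. By Theorem~\ref{thm:ratio}(a), the vague convergence of $N_t/Z_t$ and \eqref{eq:strip}, we have $N_{t_k+\tau}(\psi_k)\to e^{\lc\tau}W$ in probability under every $P_x$. Therefore
\[
\rU_{t_k+\tau}\psi_k\longrightarrow v(\tau,\cdot)\quad\text{pointwise, for every }\tau .
\]

\medskip\noindent\emph{Step 3: comparison.}
On $(0,R)$ the function $\psi_k$ is a constant multiple of $v'(-t_k,\cdot)$, and on $[R,\infty)$ it vanishes. So $\psi_k-v'(-t_k,\cdot)$ is either non-positive or of the form $g_1-g_2$ considered in Step 1. In both cases $\rU_{t_k+\tau}\psi_k-v'(\tau,\cdot)$ satisfies \eqref{eq:cross}. In the limit, so does $v(\tau,\cdot)-v'(\tau,\cdot)$.

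Exchanging the roles of the two sequences, $v'(\tau,\cdot)-v(\tau,\cdot)$ satisfies \eqref{eq:cross} as well. Hence, for each $\tau$, this continuous function does not change sign. If it were not identically zero for some $\tau<0$, then \eqref{eq:FK} would give $v(0,o)\ne v'(0,o)$. So $v=v'$ for $\tau<0$, and
\[
e^{-W}=\lim_{n\to\infty}\prod_{u\in N_n}\big(1-v(-n,u_n)\big)=e^{-W'} .
\]
This proves part (a). \qed

\subsection{Convergence of the empirical distribution}

We now work under the assumptions of part (b). Let $B(x)=2\int_0^xb$, and write $\nu(dx)=h(x)e^{B(x)}dx$. Then $h>0$, $h(0)=0$ and $\cL h=-\lambda h$, that is,
\[
(h'e^B)'=-2\lambda he^B<0 .
\]
Almost sure absorption means that $\int^\infty e^{-B}=\infty$. If $h'$ were non-positive somewhere, we would have $h'\le-C^{-1}e^{-B}$ further to the right, and $h$ would become negative. So $h'>0$ everywhere, and integrating the equation gives $2\lambda\nu(D)\le h'(0)<\infty$. By It\^o's formula and Fatou's lemma, $\rM_th\le e^{\lc t}h$. We may therefore use this $h$ in Section~\ref{sec:ratio}.

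\medskip\noindent\emph{Survival implies local survival.}
For small $\eps$, the dynamics killed upon leaving $(0,\eps)$ has exponentially decaying mean, so it dies out. Hence, on the event of survival, $[\eps,\infty)$ is occupied at arbitrarily large times.

Since $r$ is constant, the genealogy is independent of the motion if absorption is ignored. A particle at $y\ge\eps$ has an infinite line of descent with a probability $s_*>0$ which does not depend on $y$. Choose such a line using the genealogy only. The motion along it is a copy of $X$, and so it hits $\eps$. Thus $P_y(\cS)\ge s_*P_\eps(\cS)$ for all $y\ge\eps$. L\'evy's zero--one law now shows that $\cS$ holds almost surely on the event of survival.

\medskip\noindent\emph{No mass escapes along lattice times.}
Let $\chi$ be smooth, with $\one_{[2,\infty)}\le\chi\le\one_{[1,\infty)}$. Since $h$ is increasing, $\chi\in\cC$. The drift is bounded, so for each $j\in\N$ there is $R_j\ge2$ with $\rP_j\chi\ge\frac12$ on $[R_j,\infty)$.

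Fix $\eps>0$ and let $t\to\infty$ in $\eps\N$. By Lemma~\ref{lem:conc}(i), the Borel--Cantelli lemma, Lemma~\ref{lem:growth} and Proposition~\ref{prop:ratio}, almost surely on $\cS$,
\[
\tfrac12e^{aj}N_t([R_j,\infty))\le N_t(\rM_j\chi)\sim N_{t+j}(\chi)\sim e^{\lc j}N_t(\chi).
\]
Hence $\limsup N_t([R_j,\infty))/N_t(\chi)\le2e^{-\lambda j}$. Using this for one large $j$ gives $N_t(\chi)=O(N_t([1,R_j]))=O(Z_t)$. Letting $j\to\infty$ then shows that no mass of $N_t/Z_t$ escapes to infinity. By \eqref{eq:strip} and the Borel--Cantelli lemma, none escapes to $0$. So $|N_t|/Z_t\to\nu(D)$ along $\eps\N$, almost surely on $\cS$.

\medskip\noindent\emph{The full limit.}
We interpolate as in~\cite{LS}. Suppress absorption and give each branching event one extra child. This bounds $\sup_{s\le\eps}|N_{t+s}|$ by a sum of $|N_t|$ conditionally independent variables, each with mean $e^{r\mu_1\eps}$ and the same finite variance. On $\cS$, $|N_t|$ grows exponentially. So Chebyshev's inequality and the conditional Borel--Cantelli lemma give
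\[
\sup_{s\le\eps}|N_{t+s}|\le(e^{r\m_1\eps}+o(1))|N_t|\qquad\text{along }\eps\N .
\]
With Theorem~\ref{thm:ratio}(a), this yields $\limsup_{t\to\infty}|N_t|/Z_t\le e^{r\mu_1\eps}\nu(D)$. As $\eps$ is arbitrary, the vague convergence of $N_t/Z_t$ to $\nu$ is in fact weak convergence. This proves part (b). \qed

\subsection{Proof of Proposition~\ref{prop:example}}

We take $b=-\beta$, where $\beta=2$ except on a sequence of widely separated ``dips'', indexed by $k\ge2$. On the $k$-th dip, $\beta$ takes values in $[1+\frac1k,2]$, equals $1+\frac1k$ on an interval of length $k$, and satisfies $\beta'\le\frac1k$. We fix the shapes of the dips, smooth and with derivatives bounded uniformly in $k$. Their positions are chosen below. Note that $\beta^2-\beta'\ge1$ everywhere, and that $X$ is absorbed almost surely.

Let $\varphi$ solve
\[
\varphi''=(\beta^2-\beta'-1)\varphi,\qquad\varphi(0)=0,\quad\varphi'(0)=1 .
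\]
Then $\varphi$ is positive and convex, and $h(x)=\varphi(x)\exp\int_0^x\beta$ satisfies $\cA h=\frac12h$. So $\lc\le\frac12$. Killing $X$ outside the flat part of the $k$-th dip gives
\[
\lc\ge1-\tfrac12\big(1+\tfrac1k\big)^2-\frac{\pi^2}{2k^2}.
\]
Hence $\lc=\lambda=\frac12$, wherever the dips are placed.

Let $w_t=e^{-t/2}N_t(h)$. Let $P^h_o$ be the law of the $h$-transform of $X$, which is the diffusion with drift $\varphi'/\varphi$. By the many-to-one lemma,
\begin{equation}\label{eq:spine}
\E_o(1\wedge w_t)\le\E_o\sum_{u\in N_t}\big(1\wedge e^{-t/2}h(u_t)\big)=h(o)\,\E^h_o\big(1\wedge e^{t/2}/h(X_t)\big).
\end{equation}
Suppose that the dips up to the $k$-th have been placed, and imagine that there are no others. Then $\varphi'/\varphi\to\sqrt3$ at infinity. So under $P_o^h$ we have $X_t/t\to\sqrt3$, and
\[
t^{-1}\log h(X_t)\to\sqrt3\,(2+\sqrt3)>\tfrac12 .
\]
Choose $T_k\ge k$ such that the last expectation in \eqref{eq:spine} is at most $1/k$ at time $T_k$. Then place the next dip so far away that it is reached by time $T_k$ with $P_o^h$-probability at most $1/k$. This does not change $h$ to the left of the new dip. For the final drift we thus have $\E_o(1\wedge w_{T_k})\le2h(o)/k$. Since $w$ is a non-negative supermartingale, $w_t\to0$ almost surely.

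We claim that $c_t/\E_o(Z_t)\to0$. If not, Theorem~\ref{thm:half}(a) and Fatou's lemma give $\E_o(W)<\infty$. The function $\bar h(y)=\E_y(W)$ is positive and satisfies $\rM_s\bar h=e^{s/2}\bar h$ for all $s$. By (H4) it is locally bounded and vanishes at $0$. It therefore solves $\cA\bar h=\frac12\bar h$, and it is a positive multiple of $h$. Then $\E_o(W\mid\cG_t)=e^{-t/2}N_t(\bar h)$ is a multiple of $w_t$. Letting $t\to\infty$ gives $W=0$, a contradiction.

By Theorem~\ref{thm:half}, $|N_t|/c_t$ is tight. Since $\E_o(Z_t)\le\|f_0\|_\infty\E_o(|N_t|)$, the claim implies that $|N_t|/\E_o(|N_t|)\to0$ in probability. \qed

\end{document}
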